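\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\ket}[1]{|#1\rangle}

\title{Quantum element distinctness on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum robot, in the sense of Benioff and Aaronson--Ambainis, crosses one edge
of a graph per step and reads the input only where it stands. We determine how
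long it takes to decide whether two of the $n$ entries are equal. The answer is
$\Theta(n^{2/3}(\log n)^{1/3})$ on the square grid, and $\Theta(n^{2/3})$ on
grids of dimension at least three. On any connected graph it is, up to
logarithmic factors, the cube root of the least trace of the inverse of a
weighted Laplacian. On vertex-transitive graphs we obtain the exact order, both
for this problem and for $k$-sum, and the algorithm applies to every function
with certificates of bounded size.
\end{abstract}

\maketitle

\section{Introduction}

This paper finds the cost of detecting two equal entries in a list whose entries
are kept in different places. We describe the most concrete cases first.

\subsection{Examples and applications}\label{s:ex}
Each of the $n$ vertices $v$ of a graph $G$ holds a symbol $x_v\in\Z_q$. A robot
with a quantum memory moves on $G$ in superposition. Crossing an edge takes one
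step, and so does reading the symbol at the current vertex. We write $Q(f,G)$ for
the number of steps needed to compute $f(x)$; see Definition \ref{d:robot}.

\subsubsection{Element distinctness on grids}
Let $\ED(x)=1$ if $x_a=x_b$ for some $a\ne b$, and $\ED(x)=0$ otherwise. When
travel is free, $\Theta(n^{2/3})$ queries are necessary and sufficient
\cite{AS,Amb}. Ambainis's algorithm reads entries at unrelated locations, so on
the $\sqrt n\times\sqrt n$ grid its direct implementation is slower than reading
the whole input. The older algorithm of \cite{BDH} can be combined with spatial
search \cite{AA,AKR,Tul}, and this gives $n^{3/4}$ steps up to logarithms.

We close the gap between $n^{2/3}$ and $n^{3/4}$. Let $G_d$ be the
$d$-dimensional grid with $n=L^d$ vertices. For $q\ge 2n^2$,
\begin{equation}\label{e:grids}
Q(\ED,G_2)\asymp n^{2/3}(\log n)^{1/3},\qquad
Q(\ED,G_d)\asymp n^{2/3}\quad\text{if } d\ge3 .
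\end{equation}
Thus travel costs only a constant factor in dimension three and higher. In the
plane it costs an unbounded factor, which comes from the logarithmic growth of
the Green function.

\subsubsection{Sums and small certificates}
Let $\SUM_k(x)=1$ if the entries at some $k$ distinct vertices add up to zero in
$\Z_q$. For fixed $k\ge2$ and $q\ge2n^k$,
\begin{equation}\label{e:gridsum}
Q(\SUM_k,G_2)\asymp (n^{k}\log n)^{1/(k+1)},\qquad
Q(\SUM_k,G_d)\asymp n^{k/(k+1)}\quad\text{if } d\ge3 .
\end{equation}
The upper bounds hold for any function whose value $1$ can always be certified
by $k$ entries, however the entries are placed on the grid.

\subsubsection{Trees}
Suppose $G$ is a tree, and let $n_e$ be the number of vertices on one side of the
edge $e$. Then, for $q\ge2n^2$ and up to logarithmic factors, $Q(\ED,G)$ equals
\begin{equation}\label{e:tree}
n^{-1/3}\Big(\sum_e\sqrt{n_e(n-n_e)}\Big)^{2/3}.
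\end{equation}
This is of order $n^{2/3}$ for a complete binary tree, and of order
$n^{2/3}\delta^{1/3}$ for a star with legs of length $\delta$.

\subsection{Our methods}
The algorithm stores the entries along a family of short closed walks. These are
chosen so that the robot can read all of them in one tour, and can exchange any
one of them for a nearby walk without going far. Its quantum walk then mixes
three motions: exchanging a stored walk, travelling to the place where an
exchange is made, and searching for the second member of a collision. We put all
three in one electric network, so that their costs add instead of multiplying.

For the lower bound we pair the state of the robot with a weighted copy of
itself. The weight depends on the position of the robot and on which entries it
has learned, the latter being read off from a Fourier expansion in the input. It
is built so that queries leave the pairing unchanged. A move changes the pairing
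through a commutator, whose size is governed by the gradient of a Green function.
The right Green function belongs to an optimally weighted Laplacian, and the
optimality condition is exactly the gradient bound that we need.

\subsection{Complexity bounds}\label{s:main}
Throughout, $G=(V,E)$ is a connected graph with $n\ge2$ vertices. No bound on the
degrees is assumed.

\begin{defin}\label{d:robot}
The state space $\mathcal H$ has an orthonormal basis $\ket{v,y,z}$, where
$v\in V$ is the position, $y\in\Z_q$, and $z$ ranges over a finite memory of any
size. A \emph{query} is the map $\ket{v,y,z}\mapsto\ket{v,y+x_v,z}$. A
\emph{local step} is a unitary, independent of $x$, which is block diagonal for
some partition of the basis into blocks, each lying over one vertex or over two
adjacent vertices. An algorithm applies a sequence of queries and local steps to
a fixed basis state, and then measures one bit of $z$. We let $Q(f,G)$ be the
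least length of an algorithm which computes $f$ with error probability at most
$1/3$ on every input.
\end{defin}

This is the C-local model of Aaronson and Ambainis \cite{AA}, with a general
alphabet. They alternate the two kinds of step, which changes $Q$ by at most a
constant factor.

A \emph{weighting} of $G$ is a function $c\colon E\to[0,\infty)$ with
$\sum_e c_e\le1$. Let $L_c$ be the Laplacian with conductances $c$, let $L_c^+$
be its inverse on functions of mean zero, extended by zero on constants, and let
$R_c$ be the effective resistance. Put
\begin{equation}\label{e:kappa}
\kappa=\kappa(G)=\min_c\,\tr L_c^+=\min_c\,\frac1{2n}\sum_{a,b\in V}R_c(a,b),
\end{equation}
where the trace is taken to be infinite if the support of $c$ does not connect
$V$. This is a convex minimization problem, studied in \cite{GBS}.

\begin{thm}\label{t:all}
For every connected graph $G$ and every $q\ge2n^2$,
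\[
\kappa^{1/3}(\log n)^{-2/3}\lesssim Q(\ED,G)\lesssim\kappa^{1/3}(\log n)^2 .
\]
\end{thm}

On vertex-transitive graphs the logarithms disappear, and we can treat larger
certificates. A \emph{$1$-certificate} for $x$ is a set $M\subset V$ such that no
input with $f=0$ agrees with $x$ on $M$.

\begin{thm}\label{t:trans}
Fix $k\ge2$, and let $n\ge k$.
\begin{enumerate}
\item Suppose that every $x$ with $f(x)=1$ has a $1$-certificate of size at most
$k$. If $t\ge n$ and some weighting obeys $R_c(a,b)\le t$ for all $a,b\in V$,
then
\[
Q(f,G)\lesssim (n^{k-1}t)^{1/(k+1)} .
\]
\item Suppose that $G$ is vertex-transitive and $q\ge2n^k$. Let $f=\SUM_k$, or
let $k=2$ and $f=\ED$. Then
\[
Q(f,G)\asymp (n^{k-2}\kappa)^{1/(k+1)} .
\]
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.}
1. In part (2) we prove a tradeoff: an algorithm with $T_1$ local steps and $T_2$
queries obeys $T_1^2T_2^{k-1}\gtrsim n^{k-2}\kappa$ once $n$ is large. For
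instance, a robot which solves $\ED$ on $G_2$ with $O(n^{2/3})$ queries makes
$\Omega(n^{2/3}\sqrt{\log n})$ local steps.

\noindent 2. On graphs of bounded degree, and with constants depending on the
degree, the lower bounds also hold for the more permissive Z-local steps of
\cite{AA}. See the end of Section \ref{s:pair}.

\noindent 3. As in \cite{AA}, operations inside the memory are free. Our
algorithm for \eqref{e:grids} uses about $n^{2/3}$ memory cells, as Ambainis's
does, and we make no claim about a model in which this memory is also laid out in
space. We have not determined the best logarithmic factors in Theorem \ref{t:all}.
The lower bounds need a large alphabet, while the upper bounds hold for all $q$.

\subsection{Background and context}
Benioff \cite{Ben} observed that travel time appears to cancel Grover's speedup
on a planar grid. Aaronson and Ambainis \cite{AA} showed that it does not, and
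the planar search time was brought down to $O(\sqrt{n\log n})$ in \cite{AKR,Tul}.
Recently Li \cite{Li} proved that this is optimal. Aaronson and Ambainis also
asked for further lower bounds in their model, and Li proposed that his method be
tried on other local algorithms. Element distinctness is a natural test for both,
since it is the standard example of a quantum speedup that goes beyond Grover
search. We know of no earlier treatment of it in this model, so the bounds
$n^{2/3}$ and $n^{3/4}$ in Section \ref{s:ex} are the best that we can extract
from the literature.

Without travel costs, the upper bound $n^{k/(k+1)}$ is due to Ambainis \cite{Amb}
and Childs--Eisenberg \cite{CE}. The matching lower bounds are due to
Aaronson--Shi \cite{AS} for $\ED$ and to Belovs--\v Spalek \cite{BS} for
$\SUM_k$. They are the case of the complete graph in Theorem \ref{t:trans}.

Our algorithm uses Belovs's quantum walk on electric networks \cite{Bel13}, and
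its flow is modelled on his learning graphs \cite{Bel12}. Updating many stored
entries at once also occurs in the parallel algorithms of \cite{JMW}. In the
lower bound, the idea of weighting an overlap by a potential which vanishes where
the oracle acts is Li's \cite{Li}. Weights that depend on a Fourier support, and
the norm estimate in Lemma \ref{l:norm}, come from the adversary constructions of
\cite{BS,BR}; see also \cite{Zha}. What is new here is the system of stored
walks, the weight that combines position with Fourier support, and the
identification of $\kappa$ as the quantity at which the two bounds meet.

\subsection{Plan of the paper}
Section \ref{s:prelim} collects facts about the model, about resistances, and
about quantum walks. The upper bounds are proved in Section \ref{s:upper} and the
lower bounds in Section \ref{s:lower}. These two sections are independent of one
another. In Section \ref{s:examples} we compute $\kappa$ for the examples.

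\subsection{Notation and conventions}
\begin{itemize}
\item Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $k$, and on
$d$ in the case of grids.
\item $[m]=\{1,\dots,m\}$, $\dist$ is the graph distance, and $D$ is the diameter
of $G$.
\item In a \emph{walk}, consecutive vertices are adjacent or equal.
\item For an edge $e=\{u,v\}$, $\nabla_e\varphi=\varphi(u)-\varphi(v)$. The sign
will not matter.
\item A set $Y\subset V$ has \emph{resistance at most $t$} if there is a
weighting $c$ with $R_c(a,b)\le t$ for all $a,b\in Y$.
\item $[s]_0^1=\min(1,\max(0,s))$.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Programming the robot}\label{s:prog}
Any unitary on the registers $y,z$, even one depending on the position, is a
local step. So is any involution of the basis which moves the position by at most
one edge. Hence the robot can follow a walk whose name is held in its memory, at
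one step per edge, and different branches of a superposition can follow different
walks. It can add $x_v$ to a memory cell, or subtract it, in $O(1)$ steps: it
queries into the empty register $y$, does the arithmetic, negates $y$, and
queries again. These operations can all be controlled by the memory.

After $T$ local steps the robot is within distance $T$ of its starting point. It
can record its position and walk back in $O(T)$ further steps, and then begin an
independent run with fresh memory. Taking majorities therefore reduces the error
probability to $\varepsilon$, while multiplying the numbers of local steps and of
queries by $O(\log(1/\varepsilon))$.

\subsection{Optimal weightings}
We use the following standard facts \cite[Chapter 2]{LP}. The resistance $R_c$
obeys the triangle inequality and decreases when $c$ increases. The number
$R_c(a,b)$ is the least energy of a unit flow from $a$ to $b$, and $1/R_c(a,b)$
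is the least value of $\sum_ec_e(\nabla_e\varphi)^2$ subject to $\varphi(a)=0$,
$\varphi(b)=1$.

The function $c\mapsto\tr L_c^+$ is convex and lower semicontinuous. By averaging,
it has a minimizer which is invariant under the automorphisms of $G$. Fix one; it
obeys $\sum c_e=1$. Write $R$ for its resistance and $g_b=L_c^+\delta_b$ for its
Green function. Since $L_c^+$ is symmetric, positive semidefinite, and zero on
constants, we have $g_b(a)=g_a(b)$ and
\begin{equation}\label{e:green}
\sum_vg_b(v)=0,\qquad \sum_bg_b(b)=\kappa,\qquad g_b(a)^2\le g_a(a)g_b(b).
\end{equation}
Moreover $R(a,b)=g_a(a)+g_b(b)-2g_b(a)$, so that
\begin{equation}\label{e:sumR}
\sum_bR(a,b)=ng_a(a)+\kappa .
\end{equation}

\begin{lem}\label{l:opt}
We have $n^2/8\le\kappa\le n^3$, and for every edge $e$ of $G$,
\begin{equation}\label{e:kkt}
\sum_b(\nabla_eg_b)^2\le\kappa .
\end{equation}
If $G$ is vertex-transitive, then $g_b(b)=\kappa/n$ and $R(a,b)\le4\kappa/n$ for
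all $a,b$.
\end{lem}

\begin{proof}
Since $\tr L_c=2$, the Cauchy--Schwarz inequality gives $\kappa\ge(n-1)^2/2$. The
uniform weighting of a spanning tree has all resistances at most $n^2$, so
$\kappa\le n^3$.

Let $e=\{u,v\}$, and let $c(s)=(1-s)c+s\mathbf 1_e$. At $s=0$ the derivative of
$\tr L_{c(s)}^+$ equals $\kappa-\|L_c^+(\delta_u-\delta_v)\|^2$. It is
nonnegative by minimality, which is \eqref{e:kkt}.

In the transitive case $g_b(b)$ does not depend on $b$. Average the inequality
$R(a,b)\le R(a,v)+R(v,b)$ over $v$ and use \eqref{e:sumR}.
\end{proof}

\subsection{Resistance and distance}
A set of small resistance cannot contain many points that are far apart.

\begin{lem}\label{l:pack}
Let $Y$ have resistance at most $t$, and let $P\subset Y$ consist of $p\ge1$
points.
\begin{enumerate}
\item If $p\ge2$ and the points of $P$ are at mutual distance at least $\rho$,
then $p\rho^2\le8t$.
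\item $P$ lies in a connected subgraph of $G$ with at most $6\sqrt{pt}$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
For $h\in P$ put $\varphi_h=[2\dist(\cdot,h)/\rho]_0^1$. This function is $0$ at
$h$ and $1$ at the other points of $P$, and $|\nabla_e\varphi_h|\le2/\rho$. If
$\nabla_e\varphi_h\ne0$, then an endpoint of $e$ is at distance less than
$\rho/2$ from $h$. For a given $e$ this happens for at most two $h$. Hence
$p/t\le\sum_h\sum_ec_e(\nabla_e\varphi_h)^2\le8/\rho^2$, proving (1).

For (2), list $P$ so that each point is as far as possible from the set of
earlier ones, and let $\rho_j$ be this distance for the $j$th point. The $\rho_j$
are nonincreasing, so the first $j$ points are at mutual distance at least
$\rho_j$. By (1), $\rho_j\le\sqrt{8t/j}$. Join each point to the nearest earlier
one, and sum over $j$.
\end{proof}

In particular, if $V$ has resistance at most $t$, then $D\le2\sqrt t$.

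\subsection{A quantum walk test}\label{s:test}
The next lemma is a form of the main result of \cite{Bel13}. We include the proof
because we need to implement the walk operator locally.

Consider a finite network with conductances $\omega_e>0$ of total $W$. Let $\cJ$
be a set of its vertices, called sources, and suppose that some vertices are
marked. Fix $\cE>0$ and put $\omega_0=1/(18|\cJ|\cE)$. Take the Hilbert space
with a basis vector $\ket{u,e}$ for each edge $e$ and each endpoint $u$ of $e$,
and one more basis vector $\ket{u,0}$ for each source $u$. Put
\[
\xi=|\cJ|^{-1/2}\sum_{u\in\cJ}\ket{u,0},\qquad
\pi_u=\sum_{e\ni u}\sqrt{\omega_e}\,\ket{u,e}
+\mathbf 1_{\cJ}(u)\sqrt{\omega_0}\,\ket{u,0}.
\]
Let $C$ act as $-1$ on the span of the $\pi_u$ with $u$ unmarked, and as $1$ on
its orthogonal complement. Let $F$ fix each $\ket{u,0}$ and send $\ket{u,e}$ to
$-\ket{u',e}$, where $u'$ is the other endpoint of $e$. Put $U=FC$, and let
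\[
\tau=\big\lceil4\sqrt{1+36W\cE}\,\big\rceil,\qquad
p_*=\Big\|\frac1\tau\sum_{i=0}^{\tau-1}U^i\xi\Big\|^2 .
\]

\begin{lem}\label{l:test}
If no vertex is marked, then $p_*\le1/16$. Suppose instead that there is a flow
$\theta$ with $\sum_e\theta_e^2/\omega_e\le\cE$, whose net outflow is $1/|\cJ|$
at each unmarked source and zero at every other unmarked vertex. Then
$p_*\ge9/10$.
\end{lem}

\begin{proof}
In the first case let $\zeta=\sum_u\pi_u=\zeta'+(18\cE)^{-1/2}\xi$. We have
$C\zeta=-\zeta$, $F\zeta'=-\zeta'$, and $\|\zeta'\|^2=2W$. Hence
$(I-U)\zeta=2(18\cE)^{-1/2}\xi$. The sum defining $p_*$ telescopes, giving
$p_*\le18\cE\|\zeta\|^2/\tau^2=(1+36W\cE)/\tau^2$.

In the second case, write $\theta(u,e)$ for the flow leaving $u$ along $e$, and
let
\[
\phi=\sum_{u,e}\theta(u,e)\,\omega_e^{-1/2}\ket{u,e}-(18\cE)^{1/2}\xi .
\]
Then $F\phi=\phi$, and $\phi\perp\pi_u$ for unmarked $u$. Thus $U\phi=\phi$, and
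$p_*\ge|\langle\phi,\xi\rangle|^2/\|\phi\|^2\ge18\cE/(20\cE)$.
\end{proof}

To accept with probability $p_*$, prepare a counter $i$ in uniform superposition,
apply $U^i$ to $\xi$, and test whether the counter is still in the uniform state.

\section{Upper bounds}\label{s:upper}

Both upper bounds follow from Proposition \ref{p:alg}. For Theorem \ref{t:trans}
it is enough to take $Y=Z=V$.

\begin{prop}\label{p:alg}
Let $Y\subset V$ have resistance at most $t$, where $t\ge n$. Let $Z\subset V$ be
a connected set of $N$ vertices, and put
\[
T=\sqrt t+(N^{k-1}t)^{1/(k+1)} .
\]
For any $f$ there is an algorithm with $O(D+T)$ steps which accepts with
probability at most $1/16$ if $f(x)=0$, and with probability at least $9/10$ if
$x$ has a $1$-certificate contained in a set $\{a_1,\dots,a_{k-1},b\}$ with
$a_1,\dots,a_{k-1}\in Y\cap Z$ and $b\in Y$.
\end{prop}

\subsection{The algorithm}

\begin{proof}[Proof of Proposition \ref{p:alg}]
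We may assume $Y\cap Z\ne\emptyset$. Let $c$ be a weighting for which the
resistances in $Y$ are at most $t$. Put $K=\lceil N/T\rceil$ and
$\rho=\lceil t/T\rceil$. Since $\sqrt t\le T\le2t$, we have $t/T\le\rho\le2t/T$.

1. We first cover $Y\cap Z$ by short closed walks. Let $\cN$ be a maximal subset
of $Y$ whose points are at mutual distance at least $\rho$. By Lemma
\ref{l:pack}, $|\cN|\le8T^2/t$. Traverse a spanning tree of $Z$, and cut the
traversal into at most $2N/\rho+1$ pieces of length at most $\rho$. A piece which
meets $Y$ is within distance $\rho$ of a point of $\cN$. It is therefore covered
by a closed walk of length exactly $\ell=4\rho$ based at that point.

Divide the walks with a given base point into groups of $K$, completing the last
group with constant walks. We get points $h_1,\dots,h_m\in\cN$, not necessarily
distinct, and closed walks $\gamma_{i,j}$ based at $h_i$, for $i\in[m]$ and
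$j\in[K]$, which together cover $Y\cap Z$. Here
$m\le(2N/\rho+1)/K+|\cN|\le11T^2/t$, and so
\begin{equation}\label{e:mell}
m\ell\lesssim T,\qquad m\ell^2\lesssim t .
\end{equation}

2. Next we build a network. A \emph{slot} is a pair $s=(i,p)\in[m]\times[k-1]$,
and we write $h_s=h_i$ and $\gamma_{s,j}=\gamma_{i,j}$. A \emph{configuration}
$J$ assigns a number $J_s\in[K]$ to each slot. Let $\cJ$ be the set of
configurations. Each slot has $\ell$ memory cells. We say that $J$ is
\emph{loaded} if, for all $s$ and all $r\in[\ell]$, cell $r$ of slot $s$ contains
the entry of $x$ at the vertex $\gamma_{s,J_s}(r)$.

Each vertex of the network has a position in $G$ and a memory content.
\begin{itemize}
\item For each $J$ there is a copy of $G$ with conductances $c$, omitting edges
with $c_e=0$. Its vertex $(J,v)$ has position $v$, and has $J$ loaded.
\item For each $J$ and $s$ there is a path with vertices $(J,s,r)$,
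$0\le r\le\ell$, whose edges have conductance $\ell/t$. The vertex $(J,s,r)$ has
position $\gamma_{s,J_s}(r)$. It has $J$ loaded, except that the first $r$ cells
of slot $s$ contain zero.
\item We identify $(J,s,0)$ with $(J,h_s)$. We identify $(J,s,\ell)$ with
$(J',s,\ell)$ whenever $J$ and $J'$ differ only in slot $s$, and call the result
a \emph{junction}.
\end{itemize}
The identified vertices have the same positions and memory contents. Each path
has resistance $t$. By \eqref{e:mell} the total conductance obeys
\begin{equation}\label{e:W}
W\le|\cJ|\big(1+(k-1)m\ell^2/t\big)\lesssim|\cJ| .
\end{equation}
Fix $o\in\cN$, and take the vertices $(J,o)$ as sources. Mark $(J,v)$ if $v$,
together with the vertices of the walks $\gamma_{s,J_s}$, forms a $1$-certificate
for $x$. If $f(x)=0$, nothing is marked.

3. Suppose $x$ has a certificate of the stated form. We construct a flow. For
$p\in[k-1]$ choose $i_p$ and $j_p$ such that $a_p$ lies on $\gamma_{i_p,j_p}$,
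and let $s_p=(i_p,p)$. These slots are distinct. Let $\cJ_p$ be the set of
configurations with $J_{s_1}=j_1,\dots,J_{s_p}=j_p$, so that $\cJ_0=\cJ$ and
$|\cJ_p|=|\cJ|K^{-p}$. Put $h_{s_0}=o$.

For $p=1,\dots,k-1$, take the following three flows.
\begin{enumerate}
\item[(a)] In each copy $J\in\cJ_{p-1}$, send the electric flow of value
$1/|\cJ_{p-1}|$ from $h_{s_{p-1}}$ to $h_{s_p}$.
\item[(b)] For each $J\in\cJ_{p-1}$, send the same amount along the path
$(J,s_p,\cdot)$ to its junction.
\item[(c)] Each of these junctions has received $K/|\cJ_{p-1}|=1/|\cJ_p|$. Send
this amount back along the one path at the junction whose configuration is in
$\cJ_p$.
\end{enumerate}
Finally, in each copy $J\in\cJ_{k-1}$, send the electric flow of value
$1/|\cJ_{k-1}|$ from $h_{s_{k-1}}$ to $b$. The vertices $(J,b)$ with
$J\in\cJ_{k-1}$ are marked, so the sum of these $3k-2$ flows has the outflows
required in Lemma \ref{l:test}. Each summand has energy at most
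$t/|\cJ_{k-1}|$. By the triangle inequality the sum has energy at most
\[
\cE:=9k^2tK^{k-1}/|\cJ| .
\]
By \eqref{e:W}, $W\cE\lesssim tK^{k-1}\lesssim t+t(N/T)^{k-1}\lesssim T^2$. Hence
the test of Section \ref{s:test} uses $\tau=O(T)$ applications of $U$.

4. It remains to run the test on the robot. Represent $\ket{u,e}$ by the basis
state which has the position and memory content of $u$, and which holds the name
of the pair $(u,e)$ in a further register. Treat $\ket{u,0}$ in the same way.

To prepare $\xi$, walk to $o$ and create a uniform superposition of
configurations. By Lemma \ref{l:pack}(2) there is a closed walk of length $O(T)$
through all of $\cN$. Follow it, and on first reaching $h_s$ go around
$\gamma_{s,J_s}$ to fill slot $s$. By \eqref{e:mell} this takes $O(D+T)$ steps in
total.

For a given $u$, all the states $\ket{u,e}$ and $\ket{u,0}$ have the same
position and memory content. Whether $u$ is marked is determined by its name, its
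memory content, and the entry at its position. So $C$ is implemented by reading
that entry, applying a unitary to the name register, and erasing the entry.

For $F$, consider the edge joining $(J,s,r-1)$ to $(J,s,r)$. The memory contents
at its ends differ only in cell $r$ of slot $s$, and they differ by the entry at
the position of $(J,s,r)$. First, if the robot is at the end $(J,s,r)$ of its
edge, it adds the entry at its position to that cell. Second, it applies the
involution which exchanges the names and positions of the two ends, with a factor
$-1$. Third, if it is now at the end $(J,s,r)$, it subtracts the entry at its
position from that cell. For edges in a copy of $G$ only the second operation is
needed, and the states $\ket{u,0}$ are left alone. Thus $U$, controlled by the
counter, takes $O(1)$ steps, and Lemma \ref{l:test} completes the proof.
\end{proof}

\subsection{Deduction of the upper bounds}

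\begin{proof}[Proof of the upper bounds in Theorem \ref{t:trans}]
For part (1), if $t>n^2$ we read the whole input along a spanning tree in $O(n)$
steps. Otherwise $D\le2\sqrt t\le2(n^{k-1}t)^{1/(k+1)}$, and we apply Proposition
\ref{p:alg} with $Y=Z=V$. For part (2), Lemma \ref{l:opt} allows us to take
$t=8\kappa/n$ in part (1).
\end{proof}

On a general graph a few vertices may have very large resistance. We sort the
vertices by resistance and apply the proposition at each scale.

\begin{proof}[Proof of the upper bound in Theorem \ref{t:all}]
1. Let $c$ be the optimal weighting, and choose $o$ with $g_o(o)\le\kappa/n$. By
\eqref{e:sumR}, $\sum_vR(o,v)\le2\kappa$. Let $t$ range over the numbers
$2^jt_0$, $j\ge0$, where $t_0=2\kappa/n$. The set
\[
X_t=\{v\colon R(o,v)>t\}
\]
has at most $N_t:=2\kappa/t$ elements. Call a component of the subgraph induced
by $X_t$ \emph{large} if it has more than $t/N_t$ vertices. There are at most
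$N_t^2/t$ large components. Let $Y_t$ be the complement of their union.

We claim that $Y_t$ has resistance at most $8t$. In each component which is not
large, take a spanning tree and one edge leaving $X_t$. This uses at most $N_t$
edges altogether. Give each of them conductance $1/N_t$, and call the resulting
weighting $c'$. Each vertex of $X_t\cap Y_t$ is joined to $V\setminus X_t$ by a
path of $c'$-resistance at most $t$. For the weighting $(c+c')/2$, every vertex
of $Y_t$ therefore has resistance at most $4t$ to $o$. This proves the claim.
Note also that $8t\ge n$, by Lemma \ref{l:opt}.

If $t^3\ge4\kappa^2$, then $N_t\le t/N_t$, and so $Y_t=V$. We stop at the first
such $t$. Since $n^2/8\le\kappa\le n^3$, there are $O(\log n)$ values of $t$, and
all of them are $O(\kappa^{2/3})$. In particular $D\lesssim\kappa^{1/3}$.

2. Put $Z_{t_0}=V$, which has $N_{t_0}$ elements. For $t>t_0$, consider the large
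components of $X_{t/2}$ which meet $Y_t$. If there are none, omit this value of
$t$. Otherwise choose a point of $Y_t$ in each. There are at most $2N_{t/2}^2/t$
such points, so Lemma \ref{l:pack}(2) connects them using $O(N_t)$ edges. Adding
the components themselves, we get a connected set $Z_t$ with $O(N_t)$ vertices
which contains $Y_t\setminus Y_{t/2}$.

3. Apply Proposition \ref{p:alg} with $k=2$ to each pair $Y_t,Z_t$. The number of
steps is $O(D+\sqrt t+(N_tt)^{1/3})=O(\kappa^{1/3})$. Suppose $x_a=x_b$ with
$a\ne b$, and let $t$ be least such that $a,b\in Y_t$. Then at least one of $a$
and $b$ lies in $Z_t$, so the algorithm for this $t$ accepts with probability at
least $9/10$. Repeat each of the $O(\log n)$ algorithms $O(\log n)$ times, and
accept if any of them accepts in a majority of its runs.
\end{proof}

\section{Lower bounds}\label{s:lower}

In this section $q\ge2n^k$, and either $f=\SUM_k$, or $k=2$ and $f=\ED$. We
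reduce the lower bounds to a problem about functions on $V$ in Section
\ref{s:pair}, and solve that problem in Sections \ref{s:lowall} and
\ref{s:lowtrans}.

\subsection{A weighted pairing}\label{s:pair}

\begin{prop}\label{p:low}
Let $\mu$ be a probability distribution on the $k$-element subsets of $V$. For
each $M$ in its support and each $b\in M$, let $w_{M,b}\colon V\to[0,1]$ equal
$0$ at $b$ and $1$ at the other points of $M$. Suppose that, for every edge $e$
and every set $B$ of $k-1$ vertices,
\begin{equation}\label{e:Gamma}
\sum_{b\notin B}\mu(B\cup\{b\})\,\big(\nabla_ew_{B\cup\{b\},b}\big)^2
\le\frac1\Gamma .
\end{equation}
Then an algorithm for $f$ with $T_1$ local steps and $T_2$ queries obeys
$T_1^2T_2^{k-1}\gtrsim\Gamma$. In particular, $Q(f,G)\gtrsim\Gamma^{1/(k+1)}$.
\end{prop}

We regard the state of the robot as a function $\psi\colon\Z_q^V\to\mathcal H$ of
the input, and expand it as
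\[
\psi(x)=\sum_{\sigma\in\Z_q^V}\hat\psi(\sigma)\chi_\sigma(x),\qquad
\chi_\sigma(x)=e^{2\pi i\,\sigma\cdot x/q}.
\]
Let $\|\cdot\|$ be the $L^2$ norm for the uniform distribution of $x$. For a
$k$-element set $M$, let $\|\cdot\|_M$ and $\langle\cdot,\cdot\rangle_M$ refer to
the uniform distribution conditioned on $\sum_{v\in M}x_v=0$ if $f=\SUM_k$, and
on the equality of the two entries in $M$ if $f=\ED$. Under this conditioned
distribution $f(x)=1$, and for each $b\in M$ the entries outside $b$ are still
independent and uniform.

\begin{lem}\label{l:norm}
If $\hat u(\sigma)=0$ whenever $M\subset\supp\sigma$, then
$\|u\|_M\le\sqrt k\,\|u\|$.
\end{lem}

\begin{proof}
Order $M$, and write $u=\sum_{b\in M}u_b$, where $u_b$ collects the terms for
which $b$ is the first point of $M$ outside $\supp\sigma$. Since $u_b$ does not
depend on $x_b$, we have $\|u_b\|_M=\|u_b\|$. The $u_b$ are orthogonal for the
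uniform distribution, so $\|u\|_M\le\sum_b\|u_b\|\le\sqrt k\,\|u\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
By Section \ref{s:prog} we may assume that the error probability is at most
$\varepsilon=1/(100k)$. For $S\subset V$ and $v\in V$ put
\[
\alpha_M(S,v)=
\begin{cases}
1&\text{if }|M\setminus S|\ge2,\\
w_{M,b}(v)&\text{if }M\setminus S=\{b\},\\
0&\text{if }M\subset S.
\end{cases}
\]
Let $A_M$ be the operator which multiplies $\chi_\sigma\ket{v,y,z}$ by
$\alpha_M(\supp\sigma,v)$. Let $\psi_j$ be the state after $j$ steps, and define
\[
\Phi_j=\E_{M\sim\mu}\langle\psi_j,A_M\psi_j\rangle_M .
\]
The initial state does not depend on $x$, and $k\ge2$, so $\Phi_0=1$. Each step
$U$ is unitary for every $x$ separately. Hence it preserves
$\langle\cdot,\cdot\rangle_M$, and
\begin{equation}\label{e:comm}
\Phi_{j+1}-\Phi_j=\E_M\langle U\psi_j,[A_M,U]\psi_j\rangle_M .
\end{equation}

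1. We show that queries commute with $A_M$. In the Fourier basis of the register
$y$, a query at position $v$ multiplies by $e^{2\pi i\eta x_v/q}$ for some
$\eta\in\Z_q$. It thus changes $\sigma$ only in the coordinate $v$. One
consequence is that $\hat\psi_j(\sigma)=0$ whenever $|\supp\sigma|>T_2$. Another
is that it suffices to check
\[
\alpha_M(S\cup\{v\},v)=\alpha_M(S\setminus\{v\},v).
\]
This is clear if $v\notin M$. If $v\in M$, consider $M\setminus(S\cup\{v\})$.
When this set is empty, the two sides are $0$ and $w_{M,v}(v)=0$. When it equals
$\{b\}$, they are $w_{M,b}(v)=1$ and $1$. When it is larger, both are $1$.

2. Let $U$ be a local step. It does not change $\sigma$. Fix $\sigma$ with
$S=\supp\sigma$ of size at most $T_2$. By \eqref{e:Gamma}, summed over the
$(k-1)$-element subsets $B$ of $S$, every edge $e$ obeys
\begin{equation}\label{e:grad}
\E_M\big(\nabla_e\alpha_M(S,\cdot)\big)^2\le T_2^{k-1}/\Gamma .
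\end{equation}
On a block of $U$ lying over one vertex, $A_M$ is a scalar. On a block lying over
an edge $e$, it differs from a scalar by an operator of norm
$\frac12|\nabla_e\alpha_M(S,\cdot)|$, so its commutator with $U$ has norm at most
$|\nabla_e\alpha_M(S,\cdot)|$. Summing over blocks and over $\sigma$, and using
\eqref{e:grad}, gives
\begin{equation}\label{e:local}
\E_M\|[A_M,U]\psi_j\|^2\le T_2^{k-1}/\Gamma .
\end{equation}
Lemma \ref{l:norm} applies to $[A_M,U]\psi_j$, because $\alpha_M(S,\cdot)=0$ when
$M\subset S$. Since $\|U\psi_j\|_M=1$, \eqref{e:comm} and \eqref{e:local} give
\[
|\Phi_{j+1}-\Phi_j|\le\big(kT_2^{k-1}/\Gamma\big)^{1/2}.
\]

3. Let $\psi$ be the final state, and let $\Pi_0$ and $\Pi_1$ project onto the
two outputs. They commute with $A_M$, so by Lemma \ref{l:norm},
\[
|\langle\psi,A_M\psi\rangle_M|
\le\sum_{i=0}^1\|\Pi_i\psi\|_M\|A_M\Pi_i\psi\|_M
\le\sqrt k\,\|\Pi_0\psi\|_M+\sqrt k\,\|\Pi_1\psi\| .
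\]
We have $\|\Pi_0\psi\|_M^2\le\varepsilon$. A uniform input has $f=1$ with
probability at most $\binom nk/q\le1/(2k)$, so
$\|\Pi_1\psi\|^2\le\varepsilon+1/(2k)$. The final value of $|\Phi_j|$ is
therefore at most $\sqrt{0.01}+\sqrt{0.51}<5/6$. Together with the first two
steps, this gives $T_1(kT_2^{k-1}/\Gamma)^{1/2}\ge1/6$.
\end{proof}

\noindent\textbf{Remark.} A unitary is Z-local if its blocks $U_{uv}$ between
distinct nonadjacent positions vanish. Each block row of a unitary is a
contraction. As in \cite{Li}, it follows that for any function $\alpha$ of the
position and any $\phi\in\mathcal H$,
\[
\|[\alpha,U]\phi\|^2\le\sum_u\sum_{v\sim u}(\alpha(u)-\alpha(v))^2\|\phi_v\|^2,
\]
where $\phi_v$ is the part of $\phi$ over $v$. So \eqref{e:local} holds for such
steps with an extra factor equal to the maximum degree. The rest of the proof is
unchanged.

\subsection{General graphs}\label{s:lowall}

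\begin{proof}[Proof of the lower bound in Theorem \ref{t:all}]
By \eqref{e:green}, the vertices with $g_b(b)\ge\kappa/(2n)$ contribute at least
$\kappa/2$ to $\sum_bg_b(b)$, and $g_b(b)\le\kappa$ for all $b$. Hence there is
$t\ge\kappa/(2n)$ such that the set $A=\{b\colon t\le g_b(b)<2t\}$ has size $N$
with
\[
Nt\gtrsim\kappa/\log n .
\]
We verify \eqref{e:Gamma} with $k=2$ and $\Gamma\gtrsim N^2t^2/\kappa$. This
gives $Q(\ED,G)^3\gtrsim\kappa/(\log n)^2$, as required. Note that
$|g_b(a)|\le2t$ for $a,b\in A$.

1. Suppose that $g_b(a)\le t/2$ for at least $N^2/10$ ordered pairs
$(a,b)\in A^2$. This condition is symmetric and forces $a\ne b$. Let $\mu$ be
uniform on the corresponding unordered pairs, and put
$w_{M,b}=[2-2g_b/t]_0^1$. By \eqref{e:kkt}, the left side of \eqref{e:Gamma} is
at most
\[
\frac{20}{N^2}\cdot\frac4{t^2}\sum_b(\nabla_eg_b)^2\le\frac{80\kappa}{N^2t^2}.
\]

2. Otherwise, let $\bar g=N^{-1}\sum_{b\in A}g_b$. Its average over $A$ is at
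least $\frac9{10}\cdot\frac t2-\frac1{10}\cdot2t=\frac t4$, and $\bar g\le2t$ on
$A$. Hence $A_1=\{a\in A\colon\bar g(a)\ge t/8\}$ has at least $N/16$ elements.

By \eqref{e:green}, $\bar g$ has mean zero on $V$ and $\bar g(v)^2\le2t\,g_v(v)$.
Its variance on $V$ is therefore at most $2t\kappa/n\le4t^2$. By Cantelli's
inequality, $A_0=\{v\in V\colon\bar g(v)\le t/16\}$ has at least
$n/1025\ge N/1025$ elements.

Let $\mu$ be uniform on the pairs $M=\{a,b\}$ with $a\in A_1$ and $b\in A_0$. Put
$w_{M,b}=[16\bar g/t-1]_0^1$ and $w_{M,a}=1-w_{M,b}$. A given vertex lies in $M$
with probability at most $1025/N$. By \eqref{e:kkt} and convexity,
$(\nabla_e\bar g)^2\le\kappa/N$. So the left side of \eqref{e:Gamma} is at most
$1025\cdot256\,\kappa/(N^2t^2)$.
\end{proof}

\subsection{Vertex-transitive graphs}\label{s:lowtrans}
Now let $G$ be vertex-transitive, and put $\bar R=2\kappa/n$. By Lemma
\ref{l:opt} and \eqref{e:sumR}, $\bar R\ge n/4$ is the average of $R(a,\cdot)$
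for each $a$, and $R(v,b)=\bar R-2g_b(v)$. Hence \eqref{e:kkt} becomes
\begin{equation}\label{e:gradR}
\frac1n\sum_b\big(\nabla_eR(\cdot,b)\big)^2\le2\bar R .
\end{equation}
We need to know that $k$ random points are usually far apart in resistance.

\begin{lem}\label{l:ball}
Let $n\ge200k^6$ and $r=\bar R/(5k^2)$. Then each ball $\{b\colon R(a,b)<r\}$ has
at most $n/k^2$ elements.
\end{lem}

\begin{proof}
All these balls have the same size. Suppose it exceeds $n/k^2$. If an edge
$\{u,v\}$ had $R(u,v)\ge3r$, then $R(v,b)-R(u,b)>r$ for every $b$ in the ball
about $u$. By \eqref{e:gradR} this would give $r^2/k^2<2\bar R$, that is,
$\bar R<50k^6$, contrary to $\bar R\ge n/4$. So $R(u,v)<3r$ for every edge.

Fix $a$, and take a path from $a$ to a vertex $z$ with $R(a,z)\ge\bar R=5k^2r$.
For $j=0,\dots,k^2$, the first vertex $z_j$ of the path with $R(a,z_j)\ge5jr$
obeys $R(a,z_j)<5jr+3r$. Thus $R(z_i,z_j)>2r$ for $i\ne j$. The $k^2+1$ balls
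about these points are disjoint, which is impossible.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:trans}]
If $n<200k^6$, the bound follows from $Q(f,G)\ge1$ and $\kappa\le n^3$.
Otherwise, by Lemma \ref{l:ball} and a union bound, at least half of the
$k$-element sets $M$ have $R(a,b)\ge r$ for all distinct $a,b\in M$. Let $\mu$ be
uniform on these sets, and put $w_{M,b}=[R(\cdot,b)/r]_0^1$. By \eqref{e:gradR},
the left side of \eqref{e:Gamma} is at most
\[
2\binom nk^{-1}\frac{2n\bar R}{r^2}\lesssim\frac1{n^{k-1}\bar R}
=\frac1{2n^{k-2}\kappa}.
\]
Proposition \ref{p:low} now gives the lower bound, and also the tradeoff in
Remark 1 of Section \ref{s:main}.
\end{proof}

\section{Grids and trees}\label{s:examples}

We finish by deriving the formulas of Section \ref{s:ex}.

\begin{proof}[Proof of \eqref{e:grids} and \eqref{e:gridsum}]
Let $\mathbb T_L=(\Z/L\Z)^d$ be the torus, with $L\ge3$ and $n=L^d$. It is
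edge-transitive, so its invariant optimal weighting is the uniform one,
$c_e=1/(dn)$. The nonzero eigenvalues of its unweighted Laplacian are
$\sum_i4\sin^2(\pi j_i/L)\asymp|j|^2/L^2$, where $j\ne0$ runs over the integer
points of $(-L/2,L/2]^d$. Hence
\[
\kappa(\mathbb T_L)\asymp nL^2\sum_{j\ne0}|j|^{-2}\asymp
\begin{cases}
n^2\log n&\text{if }d=2,\\
n^2&\text{if }d\ge3.
\end{cases}
\]
The grid $G_d$ is a spanning subgraph of $\mathbb T_L$, so an algorithm on $G_d$
is also an algorithm on $\mathbb T_L$. Theorem \ref{t:trans}(2) gives the lower
bounds.

For the upper bounds, fold $\mathbb T_{2L}$ onto $G_d$ by the map
$i\mapsto\min(i,2L-1-i)$ in each coordinate. Each edge of the torus either
collapses to a point or maps to an edge of the grid, and each edge of the grid
has $2^d$ preimages. A unit flow on the torus therefore projects to a unit flow
on the grid, and for the uniform weightings its energy grows by at most a
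constant factor. By Lemma \ref{l:opt}, all resistances in $G_d$ are
$O(\kappa(\mathbb T_{2L})/n)$. Theorem \ref{t:trans}(1) applies with
$t=O(n\log n)$ if $d=2$, and with $t=O(n)$ if $d\ge3$.
\end{proof}

\begin{proof}[Proof of \eqref{e:tree}]
In a tree, $R_c(a,b)$ is the sum of $1/c_e$ over the path from $a$ to $b$. By
\eqref{e:kappa} and the Cauchy--Schwarz inequality,
\[
\kappa=\min_c\frac1n\sum_e\frac{n_e(n-n_e)}{c_e}
=\frac1n\Big(\sum_e\sqrt{n_e(n-n_e)}\Big)^2,
\]
as in \cite{GBS}. Now apply Theorem \ref{t:all}.
\end{proof}

\end{document}
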